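\documentclass[english]{smfart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

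\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{hypo}[theor]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The infinite fern without local models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$. A Galois representation modulo $p$ has only countably many
automorphic lifts, while its $p$-adic lifts are the points of a rigid analytic
space. How large is the Zariski closure of the former in the latter? For
$\GL_2/\QQ$, Gouv\^ea and Mazur \cite{GM} observed that a modular point usually
lies on two Coleman families, that these pass through new modular points, and so
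on. They called the resulting figure the \emph{infinite fern}, and used it to
prove the density of modular points in unobstructed deformation spaces. Hernandez
and Schraen \cite{HS} obtained the corresponding theorem for polarized
representations of any dimension. This note gives a simpler proof of their result.

Let $E$ be a CM field with maximal totally real subfield $F$, put $d=[F:\QQ]$, and
let $c$ be a complex conjugation. Let $S$ be a finite $c$-stable set of places of
$E$ which contains the ramified places and those above $p$. Let $L/\QQ_p$ be a
large finite extension with residue field $\mathbb F$, and $\chi$ an $L$-valued
character of $G_{E,S}=\Gal(E_S/E)$. An $n$-dimensional representation $\rho$ of
$G_{E,S}$ is \emph{$\chi$-polarized} if
\[ \rho^\vee\simeq\rho^c\otimes\chi\cyc^{n-1}. \]
We fix a continuous semisimple $\overline\chi$-polarized representation
$\rhobar:G_{E,S}\to\GL_n(\mathbb F)$. We write $\cX$ for the rigid space of
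$\chi$-polarized determinants lifting $\rhobar$, in the sense of \cite{Ch3}. A
point $x$ of $\cX$ corresponds to a semisimple representation $\rho_x$. Finally,
let $G/\QQ$ be the quasi-split unitary similitude group in $n$ variables for $E/F$,
and $K^p$ a level away from $p$ for its Shimura varieties, hyperspecial outside
$S$. Our assumptions are those of \cite{HS}.

\begin{hypo}\label{hyp}
\begin{enumerate}
\item Each place $v\mid p$ of $F$ is unramified over $\QQ$ and splits in $E$.
\item The character $\chi$ is algebraic, and it has an extension to $G_F$ which
takes the same value at all complex conjugations.
\item $\rhobar$ is \emph{conveniently modular} of tame level $K^p$: it has a lift
attached to a cuspidal representation of $G$ which occurs in the interior coherent
cohomology, in some degree, of the Shimura variety of level $K^pG(\ZZ_p)$.
\end{enumerate}
\end{hypo}

The role of (2) is to write $\chi=\psi\psi^c$ for an algebraic character $\psi$ of
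$G_{E,S}$ (\cite[\S4.1]{CHT}). Twisting by $\psi$ identifies $\cX$ with the space
attached to $\rhobar\otimes\overline\psi$ and $\chi=1$. Condition (3), automorphic
points and the fern are all defined through this twist, as in \cite{HS}. So we lose
nothing by taking $\chi=1$, and we do so from now on.

We call $x\in\cX$ \emph{automorphic} if $\rho_x$ is attached to a regular algebraic
cuspidal representation of $G$ which is holomorphic (that is, occurs in coherent
cohomology in degree $0$) and has level $K^pG(\ZZ_p)$. Let $Y\subset\cX$ be the
Zariski closure of the automorphic points, with its reduced structure.

\begin{theor}[Hernandez--Schraen]\label{thm:main}
Under Hypothesis \ref{hyp}, $Y$ is a non-empty union of irreducible components of
$\cX$, all of dimension $d\,\frac{n(n+1)}2$.
\end{theor}

\begin{cor}
If moreover $\cX$ is irreducible, for instance if $\rhobar$ is unobstructed, then
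automorphic points are Zariski dense in $\cX$.
\end{cor}

We recall the earlier results. B\"ockle \cite{Bo} extended the theorem of
Gouv\^ea and Mazur to obstructed cases. Chenevier \cite{Ch2} treated Hilbert modular
forms and the polarized case with $n=3$. Hellmann, Margerin and Schraen \cite{HMS}
reached all $n$ by patching, under Taylor--Wiles assumptions. These assumptions were
removed in \cite{HS}, which to our knowledge contains the only proof in the above
generality.

An automorphic point has refinements, which are orderings of its crystalline
Frobenius eigenvalues at the places above $p$. Together with the weight, a
refinement defines a point of the space $\mathcal T$ of characters of
$\prod_{v\mid p}(F_v^\times)^n$.

\begin{defin}[{\cite[\S6]{HS}}]
The \emph{infinite fern} $\mathcal F(\rhobar)$ is the projection to $\cX$ of the
Zariski closure, in $\cX\times\mathcal T$, of the refined automorphic points.
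\end{defin}

The fern contains the automorphic points and is contained in $Y$, so its Zariski
closure is $Y$. Theorem \ref{thm:main} is therefore the same as the following
statement, which is \cite[Thm.~1.6]{HS}.

\begin{theor}\label{thm:fern}
Under Hypothesis \ref{hyp}, the Zariski closure of $\mathcal F(\rhobar)$ is
non-empty and equidimensional of dimension $d\,\frac{n(n+1)}2$, and its irreducible
components are irreducible components of $\cX$.
\end{theor}

The general plan is Chenevier's. Each refinement of an automorphic point $x$ gives
an $nd$-dimensional family through $x$, which we call a \emph{leaf}, and one wants
the tangent spaces of the leaves to span $T_x\cX$. Chenevier proves this when enough
refinements are non-critical, a condition which is hard to arrange for $n\geq4$. To
handle critical refinements, \cite{HS} determines the tangent spaces of the leaves
by means of the local model of the trianguline variety \cite{BHS2}, and of its
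smoothness at points indexed by products of distinct simple reflections. The
dimension of $\cX$ is then computed by a separate argument.

Our point is that these tangent spaces need not be determined. Necessary conditions
on tangent vectors suffice, and they are easy to obtain. The whole argument takes
place in the Lie algebra $\fb$ stabilizing the Hodge filtration of $\rho_x$ at $p$,
whose dimension is $d\,\frac{n(n+1)}2$.
\begin{enumerate}
\item Kato's dual exponential is a linear map $\nu:T_x\cX\to\fb$. For well chosen
$x$ it is injective, by the theorem of Newton and Thorne (section \ref{sec:def}).
\item Along the leaf of a refinement $\sigma$, crystalline periods deform. This
forces $\nu$ to map the tangent space of the leaf, of dimension at least $nd$, into
an explicit subspace $\ft_\sigma\subset\fb$ (section \ref{sec:local}).
\item A subspace of $\fb$ which meets every $\ft_\sigma$ in dimension at least $nd$
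is equal to $\fb$ (section \ref{sec:flags}). This is a short induction which needs
one non-critical refinement and never asks whether the others are critical.
\end{enumerate}
Hence $T_xY=T_x\cX\simeq\fb$, which gives at once the lower bound for $Y$ and the
upper bound for $\cX$. The proof uses no trianguline variety, local model or local
deformation ring, and no smoothness of eigenvarieties. The sign theorem, the Euler
characteristic computation and the classification of semisimple Lie algebras, all
used in \cite{HS}, also disappear. We quote the same global results as \cite{HS}:
the existence of the eigenvariety and of Galois representations, congruences to
holomorphic forms, and \cite{NT}. Locally we quote classical $p$-adic Hodge theory
and the finiteness theorem of \cite{KPX}. No result of \cite{HS} or \cite{HMS} is
used.

Several ideas are borrowed. The use of \cite{NT} in this problem, and the comparison
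with the dimension $nd$ of the eigenvariety, come from \cite{HS}. So do the spaces
$\ft_\sigma$, which arise there from the local model. The operator $\nu$ is the
first order form of the operator of Fontaine on which that model is built. The
deformation of crystalline periods is due to Kisin \cite{Ki}. It was applied to
exterior powers in \cite{BC1,Liu}, and to tangent spaces at critical points in
\cite{Bd,BHS1}; Proposition \ref{prop:local} is a form of the constraints found in
the last two papers. For non-critical refinements, inductions on the rank through
parabolic subspaces appear in \cite{Ch2} and \cite{Di}. The passage through two
successive leaves to reach an irreducible point is due to Bella\"iche--Chenevier
\cite{BC2} and Ta\"ibi \cite{Ta}.

We extend scalars from $L$ to a finite extension whenever convenient. This changes
neither dimensions nor dimensions of tangent spaces. We write $L[\eps]$ for the dual
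numbers and $\val$ for the valuation with $\val(p)=1$.

\section{A lemma on flags and bases}\label{sec:flags}

This section is pure linear algebra, and all dimensions are taken over $L$. Let
$R=L^d$. Let $D$ be a free $R$-module of rank $n$ with a complete flag
$D=H^1\supset\dots\supset H^{n+1}=0$, each $H^i/H^{i+1}$ being free of rank one. Let
$\fb\subset\End_R(D)$ be the stabilizer of the flag, so that
$\dim\fb=d\,\frac{n(n+1)}2$. For $A\in\fb$, let $h_i(A)\in R$ be the scalar by which
$A$ acts on $H^i/H^{i+1}$.

Fix a basis $e_1,\dots,e_n$ of $D$. We call it \emph{non-critical} if
$D=Re_1\oplus\dots\oplus Re_i\oplus H^{i+1}$ for all $i$. For
$\sigma\in\mathfrak S_n$, put
\[ \ft_\sigma=\Big\{A\in\fb\ :\ (A-h_i(A))\,e_{\sigma(i)}\in
\textstyle\sum_{j<i}Re_{\sigma(j)}\ \text{ for all }i\Big\}. \]
If the basis is non-critical, then
\begin{equation}\label{eq:torus}
\dim\ft_{\mathrm{id}}\leq nd.
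\end{equation}
Indeed $D$ is then the direct sum of the rank one modules
$(Re_1\oplus\dots\oplus Re_i)\cap H^i$, and $\ft_{\mathrm{id}}$ preserves each of
them.

\begin{lemma}\label{lem:flags}
Assume that the basis is non-critical. If an $L$-subspace $M\subset\fb$ satisfies
$\dim(M\cap\ft_\sigma)\geq nd$ for all $\sigma\in\mathfrak S_n$, then $M=\fb$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$, and for
$j\in\{1,2\}$ put
\[ \fp_j=\{A\in\fb\ :\ Ae_j=h_1(A)e_j\}. \]
This is the kernel of the map $\fb\to H^2$, $A\mapsto(A-h_1(A))e_j$, so it has
codimension at most $(n-1)d$. Since $D=Re_1\oplus Re_2\oplus H^3$, an element $A$ of
$\fp_1\cap\fp_2$ is determined by $h_1(A)$ and $A|_{H^3}$. Thus
\[ \dim(\fp_1\cap\fp_2)\leq d+d\,\tfrac{(n-1)(n-2)}2=\dim\fb-2(n-1)d, \]
and therefore $\fp_1+\fp_2=\fb$. It remains to show that $\fp_j\subset M$ for
$j=1,2$.

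Give $D'=D/Re_j$ the basis formed by the other $e_i$, in their order, and the
complete flag formed by the images of $H^1,H^3,H^4,\dots,H^{n+1}$. For both values
of $j$ this basis is non-critical. We use primes for the objects attached to $D'$.
Passing to the quotient defines a map $q:\fp_j\to\fb'$, and
\[ h'_i(q(A))=h_{i+1}(A). \]
This is clear for $i\geq2$, and follows for $i=1$ from $\tr q(A)=\tr A-h_1(A)$.
Consequently, if $\sigma'$ is an ordering of the basis of $D'$ and $\sigma$ is the
ordering obtained by putting $e_j$ in front, then
$\ft_\sigma=q^{-1}(\ft'_{\sigma'})$.

If $q(A)=0$, then $A(D)\subset Re_j$ and $h_2(A)=0$, so
$A(H^2)\subset Re_j\cap H^3=0$. Thus $\ker q$ embeds in $\Hom_R(D/H^2,Re_j)$, and
$\dim\ker q\leq d$. This has two consequences. First, $q(M\cap\fp_j)$ meets every
$\ft'_{\sigma'}$ in dimension at least $(n-1)d$, so it equals $\fb'$ by induction.
Second, for $\sigma'=\mathrm{id}$, the inequality \eqref{eq:torus} for $D'$ gives
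$\dim\ft_\sigma\leq nd$, whence $\ker q\subset\ft_\sigma\subset M$. Together these
give $\fp_j\subset M$.
\end{proof}

\section{Local deformations to first order}\label{sec:local}

The goal of this section is Proposition \ref{prop:local}, which places the tangent
vectors of a leaf in one of the spaces $\ft_\sigma$.

Let $K/\QQ_p$ be unramified of degree $f$, with all its embeddings $\tau$ taking
values in $L$. Hodge--Tate--Sen weights are simply called \emph{weights}, and $\cyc$
has weight $-1$. If $V$ is a de Rham $L$-representation of $G_K$ with weights
$k_{\tau,1}<\dots<k_{\tau,n}$, then $D=D_{\dR}(V)$ is free over $K\otimes L=L^f$ and
has the complete flag $H^i=\prod_\tau\Fil^{k_{\tau,i}}D_\tau$. In this case we use
the notation of section \ref{sec:flags}, so that $\fb=\Fil^0D_{\dR}(\ad V)$.

Put $\ell=\log\cyc$. We recall from \cite[Ch.~II, Prop.~1.2.3]{Ka} that, for any de
Rham representation $W$, sending $e$ to the cocycle $g\mapsto\ell(g)e$ gives
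isomorphisms
\begin{equation}\label{eq:kato}
\Fil^0D_{\dR}(W)\simeq H^1(K,B_{\dR}^+\otimes W),\qquad
D_{\dR}(W)\simeq H^1(K,B_{\dR}\otimes W).
\end{equation}
Let $V$ be any de Rham representation. The first isomorphism, for $W=\ad V$, defines
a linear map
\[ \nu:H^1(K,\ad V)\longrightarrow\Fil^0D_{\dR}(\ad V), \]
the \emph{dual exponential}, whose kernel is $H^1_g(K,\ad V)$. A cocycle $\xi$
corresponds to the deformation $\widetilde V=V[\eps]$ on which $g$ acts by
$(1+\eps\xi(g))g$, and we also write $\nu(\widetilde V)$ for $\nu(\xi)$. By
definition $\xi(g)=\ell(g)\nu(\xi)+(g-1)b$ for some $b\in B_{\dR}^+\otimes\ad V$.
Conjugating by $1+\eps b$, we get an isomorphism, equal to the identity modulo
$\eps$,
\begin{equation}\label{eq:normal}
B_{\dR}^+\otimes\widetilde V\simeq(B_{\dR}^+\otimes V)[\eps],\qquad
g\text{ acting on the right-hand side by }\big(1+\eps\,\ell(g)\nu(\widetilde V)\big)g.
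\end{equation}
This property characterizes $\nu(\widetilde V)$. In particular $\nu$ obeys the
Leibniz rule for tensor products, duals and exterior powers.

\begin{lemma}\label{lem:nu}
Let $\widetilde V$ be a deformation of $V$ to $L[\eps]$, and $\nu=\nu(\widetilde V)$.
\begin{enumerate}
\item If $e\in D_{\dR}(V)$ lifts to $D_{\dR}(\widetilde V)$, then $\nu e=0$.
\item If $V$ has weights $k_{\tau,1}<\dots<k_{\tau,n}$, then $\widetilde V$ has
weights $k_{\tau,i}-\eps\,h_i(\nu)_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e+\eps b$ is invariant for the action \eqref{eq:normal}, then
$\ell(g)\nu e=(1-g)b$. So $\nu e=0$ by \eqref{eq:kato}.

(2) Reduce \eqref{eq:normal} modulo $t$. We have
$\mathbb C_p\otimes V=\bigoplus_k\mathbb C_pt^{-k}\otimes_K\gr^kD_{\dR}(V)$. On the
generator of index $(\tau,i)$, an element $g$ close to $1$ acts by
$\cyc(g)^{-k_{\tau,i}}(1+\eps\,\ell(g)h_i(\nu)_\tau)
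=\cyc(g)^{-k_{\tau,i}+\eps h_i(\nu)_\tau}$.
\end{proof}

Now let $U$ be a reduced affinoid over $L$, and $z\in U(L)$. A \emph{family} is a
continuous representation $W$ of $G_K$ on a finite free $\cO(U)$-module. We write
$W_y$ for its fibre at a point $y$, and $W_\xi$ for its pullback along a tangent
vector $\xi:\cO(U)\to L[\eps]$ at $z$. Eigenvalues of $\varphi^f$ are counted on one
$\tau$-component of $D_{\cris}$. The next lemma is a version of Kisin's theorem, with
the proof that \cite{KPX} has made standard.

\begin{lemma}\label{lem:period}
Let $W$ be a family and $a\in\cO(U)^\times$. Assume that, for all $y$ in a Zariski
dense set containing $z$, the representation $W_y$ is crystalline with weights
$\geq0$ and $a(y)$ is an eigenvalue of $\varphi^f$. Assume that this eigenvalue is
simple for $y=z$. Then for every $\xi\in T_zU$ the map
\[ D_{\cris}(W_\xi)^{\varphi^f=a(\xi)}\longrightarrow D_{\cris}(W_z)^{\varphi^f=a(z)} \]
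is surjective.
\end{lemma}

\begin{proof}
For an $\cO(U)$-algebra $B$ of finite dimension over $L$, put
$P(B)=D_{\rig}(W\otimes B)^{\Gamma=1,\,\varphi^f=a}$. By \cite[\S3]{Be}, $P(B)$ is
contained in $D_{\cris}(W\otimes B)^{\varphi^f=a}$, with equality if $W\otimes B$ is
crystalline with weights $\geq0$. Moreover $P(B)=H^0(N\otimes B)$, where $N$ is the
$(\varphi,\Gamma)$-module $D_{\rig}(W)^{\oplus f}$ with Frobenius
\[ (m_1,\dots,m_f)\longmapsto(a^{-1}\varphi m_f,\varphi m_1,\dots,\varphi m_{f-1}). \]
By \cite[Thms.~4.4.3 and 4.4.5]{KPX}, the cohomology of $N$ is computed, compatibly
with base change, by a complex of finite projective $\cO(U)$-modules in degrees
$0,1,2$. If $u$ is its first differential, then $P(B)=\ker(u\otimes B)$.

The kernel of the fibre $u_y$ has dimension at least $f$ on a Zariski dense set,
hence everywhere. It has dimension exactly $f$ at $z$, hence near $z$. So $u$ has
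constant rank near $z$. As $U$ is reduced, $\ker u$ is there a vector bundle whose
formation commutes with base change. Thus $P(L[\eps])\to P(L)$ is surjective.
\end{proof}

We view $\cO_K^\times$ as a quotient of $G_K$, by Lubin--Tate theory for the
uniformizer $p$. The weights of a character of $\cO_K^\times$ are then, up to sign,
the coordinates of its derivative. The algebraic character with weights
$(m_\tau)\in\ZZ^f$ is crystalline, and its eigenvalue of $\varphi^f$ is
$p^{\sum_\tau m_\tau}$.

\begin{prop}\label{prop:local}
Let $V$ be a family of rank $n$ on $U$. For $1\leq i\leq n$, let
$\eta_i:\cO_K^\times\to\cO(U)^\times$ be a continuous character and let
$a_i\in\cO(U)^\times$. Assume that, for all $y$ in a Zariski dense set containing $z$:
\begin{itemize}
\item $V_y$ is crystalline, with weights $k_{\tau,1}(y)<\dots<k_{\tau,n}(y)$;
\item $\eta_{i,y}$ is algebraic, with weights $(k_{\tau,i}(y))_\tau$;
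\item the eigenvalues of $\varphi^f$ are the $\phi_i(y)=p^{\sum_\tau k_{\tau,i}(y)}a_i(y)$.
\end{itemize}
Assume that the products $\prod_{i\in I}\phi_i(z)$, for $I\subset\{1,\dots,n\}$, are
distinct. Let $e_1,\dots,e_n$ be a basis of $D_{\cris}(V_z)=D_{\dR}(V_z)$ with
$\varphi^fe_i=\phi_i(z)e_i$. Then for every $\xi\in T_zU$:
\begin{enumerate}
\item $\nu(V_\xi)\in\ft_{\mathrm{id}}$;
\item if $V_\xi$ is the trivial deformation, then all $\eta_i$ and $a_i$ are constant
along $\xi$.
\end{enumerate}
\end{prop}

The basis is allowed to be critical here.

\begin{proof}
Put $\nu=\nu(V_\xi)$. The Sen polynomials of $V$ and of $\bigoplus_i\eta_i$ have
analytic coefficients and agree on a Zariski dense set, so they are equal. Their
roots at $z$ are simple. Pulling back along $\xi$ and applying Lemma \ref{lem:nu}(2)
to $V_\xi$ and to the $\eta_{i,\xi}$, we find
\begin{equation}\label{eq:sen}
\nu(\eta_{i,\xi})=h_i(\nu).
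\end{equation}
Lemma \ref{lem:period} applies to $W_i=\bigwedge^iV\otimes(\eta_1\cdots\eta_i)^{-1}$
and $a=a_1\cdots a_i$. It shows that the twist of $e_1\wedge\dots\wedge e_i$ lifts to
$D_{\cris}(W_{i,\xi})$. By Lemma \ref{lem:nu}(1) and \eqref{eq:sen}, the derivation
$\nu$ therefore satisfies
\[ \nu(e_1\wedge\dots\wedge e_i)=\big(h_1(\nu)+\dots+h_i(\nu)\big)\,e_1\wedge\dots\wedge e_i. \]
So $\nu$ preserves $\langle e_1,\dots,e_i\rangle$ and has trace
$h_1(\nu)+\dots+h_i(\nu)$ on it. As this holds for all $i$, we get (1).

If $V_\xi$ is trivial, then $\nu=0$. By \eqref{eq:sen} and Lemma \ref{lem:nu}(2),
$\eta_{i,\xi}=(1+\eps\lambda_i)\eta_{i,z}$ for a homomorphism
$\lambda_i:\cO_K^\times\to L$ with zero derivative, and so $\lambda_i=0$. Hence
$W_{i,\xi}$ is trivial too. By Lemma \ref{lem:period}, $(a_1\cdots a_i)(\xi)$ is then
a root in $L[\eps]$ of the characteristic polynomial of $\varphi^f$ on
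$D_{\cris}(W_{i,z})$. It lifts a simple root, so it lies in $L$. This proves (2).
\end{proof}

\section{Deformation spaces and Selmer groups}\label{sec:def}

For each place $v\mid p$ of $F$ we choose a place of $E$ above $v$, and identify its
decomposition group with $G_{F_v}$. We put $f_v=[F_v:\QQ_p]$. The letter $\tau$ now
runs over the $d$ embeddings $F\to L$, and $\tau\mid v$ means that $\tau$ induces $v$.

Let $x\in\cX(L)$ be such that $\rho_x$ is absolutely irreducible, and crystalline with
distinct weights at all $v\mid p$. Then $D=\prod_vD_{\cris}(\rho_x|_{G_{F_v}})$ is free
over $F\otimes L=L^d$, and its Hodge filtration is a complete flag. Let $\fb$ be the
stabilizer of this flag.

By \cite[Thm.~2.22 and \S4.1]{Ch3}, $T_x\cX$ is the space of polarized deformations of
$\rho_x$ to $L[\eps]$. Extend $\ad\rho_x$ to $G_{F,S}=\Gal(E_S/F)$ by letting $c$ act as
$A\mapsto-A^*$, where $A^*$ is the adjoint for the polarization. The polarized
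deformations are the classes of $H^1(G_{E,S},\ad\rho_x)$ fixed by $c$, so
$T_x\cX=H^1(G_{F,S},\ad\rho_x)$. The dual exponentials at the places $v\mid p$ give a
linear map
\[ \nu:T_x\cX\longrightarrow\fb. \]

\begin{theor}[Newton--Thorne]\label{thm:NT}
Let $\rho$ be attached to a regular algebraic, conjugate self-dual, cuspidal
representation of $\GL_n(\mathbb A_E)$. Assume that the identity component of the
Zariski closure of $\rho(G_{E(\zeta_{p^\infty})})$ is absolutely irreducible and contains
an element with $n$ distinct eigenvalues. Then $H^1_f(F,\ad\rho)=0$.
\end{theor}

This is \cite[Thm.~A]{NT}, with the criterion \cite[Lem.~2.33]{NT} for a subgroup to be
enormous. Thorne \cite{Th} has since shown that the irreducibility of
$\rho|_{G_{E(\zeta_{p^\infty})}}$ is enough.

\begin{prop}\label{prop:inj}
Assume that $\rho_x$ is attached to a regular algebraic, conjugate self-dual, cuspidal
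representation $\Pi$ of $\GL_n(\mathbb A_E)$, unramified above $p$. Assume that $\rho_x$
is absolutely irreducible on every open subgroup of $G_{E,S}$. Then
$\nu:T_x\cX\to\fb$ is injective.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the identity component of the Zariski closure of the image of
$\rho_x$. It is irreducible, hence reductive with scalar centre. Its Lie algebra over
$\mathbb C_p$ contains a Sen operator (\cite[Thm.~1]{Se}), whose eigenvalues are
distinct. So the derived group of $\mathcal G$ is irreducible and has elements with
distinct eigenvalues. This connected group lies in the Zariski closure of
$\rho_x(G_{E(\zeta_{p^\infty})})$, because $E(\zeta_{p^\infty})/E$ is abelian. By Theorem
\ref{thm:NT}, $H^1_f(F,\ad\rho_x)=0$.

The local components of $\Pi$ are generic. By local-global compatibility
(\cite[Thm.~2.1.1]{BLGGT}, \cite{Ca}), the local cohomology of $\ad\rho_x$ therefore
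satisfies $H^1_f=H^1$ at the finite places of $E$ prime to $p$, and $H^1_f=H^1_g$ at those
above $p$ (\cite[Lem.~1.1.3, Rem.~1.2.9]{Al}; see also \cite[\S1]{NT}). The same holds
over $F$, since the places above $p$ split and since a class in characteristic zero is
unramified as soon as it becomes so over a finite extension. A class in $\ker\nu$ lies in
$H^1_g$ at all $v\mid p$. It thus lies in $H^1_f(F,\ad\rho_x)=0$.
\end{proof}

\section{Eigenvarieties and the leaves of the fern}\label{sec:leaves}

We first state the automorphic results that we quote. We then extract from them the
families used later.

We have $G(\QQ_p)=\QQ_p^\times\times\prod_{v\mid p}\GL_n(F_v)$. Let $\Iw$ be an Iwahori
subgroup, and fix an isomorphism $\mathbb C\simeq\overline\QQ_p$. By a \emph{form} we mean
a holomorphic, regular algebraic, cuspidal representation $\pi$ of $G$ of level $K^p\Iw$.
Its \emph{weight} is the family of integers $k=(k_{\tau,1}<\dots<k_{\tau,n})_\tau$ given by
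the infinitesimal character of $\pi_\infty$, normalized as in Theorem \ref{thm:galois}
below. We put $k_{v,i}=\sum_{\tau\mid v}k_{\tau,i}$, and call the differences
$k_{\tau,i+1}-k_{\tau,i}$ the \emph{gaps} of $k$.

A \emph{refinement} of $\pi$ is a system of eigenvalues of the Atkin--Lehner algebra on
$\pi_p^{\Iw}$. Every form has one. A refinement gives, for each $v$, an ordering
$\phi_{v,1},\dots,\phi_{v,n}$ of the Frobenius eigenvalues of the Langlands parameter of
$\pi_v\otimes|\det|^{(1-n)/2}$. By the irreducibility criterion for unramified principal
series (see \cite[\S6.4]{BC1}):
\begin{equation}\label{eq:PS}
\begin{gathered}
\text{if }\phi_{v,i}\neq p^{f_v}\phi_{v,j}\text{ for all }v,i,j,\text{ then }\pi_p
\text{ is unramified,}\\ \text{and all orderings of the }\phi_{v,i}\text{ come from refinements.}
\end{gathered}
\end{equation}

\begin{theor}\label{thm:galois}
There is a constant $C_0$ with the following property. If a form $\pi$ is unramified at
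$p$ and has gaps $>C_0$, then a semisimple polarized representation $\rho_\pi$ of $G_{E,S}$
is attached to it. At $v\mid p$, this representation is crystalline, with weights
$k_{\tau,i}$ and with eigenvalues of $\varphi^{f_v}$ the $\phi_{v,i}$. If $\rho_\pi$ is
absolutely irreducible, it is attached to a regular algebraic, conjugate self-dual, cuspidal
representation of $\GL_n(\mathbb A_E)$, unramified above $p$.
\end{theor}

Indeed, for large gaps $\pi_\infty$ is a sufficiently regular discrete series. The
restriction of $\pi$ to the unitary group has a cuspidal constituent \cite{LS}. This
constituent has an isobaric base change to $\GL_n(\mathbb A_E)$, compatible at the
archimedean and unramified places (\cite[Cor.~5.3]{La}; for $F=\QQ$,
\cite[Cor.~8.5.3]{Mo} and \cite{Sh}). Then $\rho_\pi$ is the sum of the Galois
representations attached, with the usual twists, to the cuspidal summands (\cite{CH},
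\cite[Thm.~2.1.1]{BLGGT}).

Let $\cW$ be the rigid space of families $(\eta_{v,i})_{v\mid p,\,1\leq i\leq n}$, where
$\eta_{v,i}$ is a continuous character of $\cO_{F_v}^\times$. It is smooth of dimension $nd$,
and the weights of the $\eta_{v,i}$ are local coordinates. We regard $k\in\ZZ^{nd}$ as the
point where $\eta_{v,i}$ is algebraic with weights $(k_{\tau,i})_{\tau\mid v}$.

\begin{theor}[{\cite[Thm.~1.1 and \S\S7--9]{He}}]\label{thm:eigen}
There is a reduced rigid space $\cE$, equidimensional of dimension $nd$, with a map
$\kappa:\cE\to\cW$ which is finite locally on the source and the target. It carries units
$a_{v,i}$ and, for each unramified Hecke operator, a power-bounded function, such that:
\begin{enumerate}
\item each refined form $(\pi,\phi)$ of weight $k$ defines a point of $\cE$, at which the
Hecke operators take their eigenvalues on $\pi$, $\kappa=k$ and
$a_{v,i}=p^{-k_{v,i}}\phi_{v,i}$;
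\item in a given affinoid open subset, every point whose weight is in $\ZZ^{nd}$ and has large
enough gaps arises in this way.
\end{enumerate}
\end{theor}

Here we have translated the weight map of \cite{He} by a fixed algebraic character. The
$a_{v,i}$ are, up to constant factors, the quotients of consecutive normalized Hecke operators
at $v$. Part (2) is the classicality theorem, which rests on \cite{Bi}; it applies because
slopes are bounded on an affinoid.

A \emph{refined point} is a triple $(x,k,\phi)$, where $x\in\cX$ is attached to a form which
is unramified at $p$ and has weight $k$ and refinement $\phi$. Thus $x$ is automorphic. The
\emph{slopes} of the refined point are the numbers $s_{v,i}=\val(\phi_{v,i})-k_{v,i}$. We say
that it is \emph{very regular} if its gaps are $>C_0$ and $\phi$ satisfies the condition in
\eqref{eq:PS}. In that case Theorem \ref{thm:galois} describes $\rho_x$, and any reordering of
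$\phi$ gives another very regular refined point. We map refined points to
$Y\times\cW\times\prod_{v,i}\mathbb G_m$ by
$(x,k,\phi)\mapsto(x,k,(p^{-k_{v,i}}\phi_{v,i}))$.

\begin{defin}
A weight $k\in\ZZ^{nd}$ is \emph{$C$-spread} if $k_{\tau,i}$ increases with $i$, and if the
sums of the $k_{\tau,i}$ over two distinct sets of indices $(\tau,i)$ always differ by more
than $C$.
\end{defin}

Such a weight has gaps $>C$. Any sufficiently fast growing sequence of $nd$ positive integers
is $C$-spread, so every congruence class in $\ZZ^{nd}$ contains $C$-spread weights. They are
therefore Zariski dense in any small polydisc of $\cW$ centred at a point of $\ZZ^{nd}$.

\begin{prop}\label{prop:leaf}
Let $(x,k,\phi)$ be a refined point. There are a reduced affinoid $U$, equidimensional of
dimension $nd$, a point $z\in U(L)$, and a morphism
\[ (\mathrm{pr},\kappa,a):U\longrightarrow Y\times\cW\times\textstyle\prod_{v,i}\mathbb G_m \]
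which sends $z$ to $(x,k,\phi)$ and is injective on $T_zU$, such that:
\begin{enumerate}
\item for every $C$, a Zariski dense set of points of $U$ is sent to very regular refined
points which have $C$-spread weight and the same slopes as $(x,k,\phi)$;
\item if $\rho_x$ is absolutely irreducible, there is a continuous representation
$G_{E,S}\to\GL_n(\cO(U))$ whose fibre at every $y$ is $\rho_{\mathrm{pr}(y)}$.
\end{enumerate}
\end{prop}

We call $U$ a \emph{leaf} through $(x,k,\phi)$.

\begin{proof}
Choose an affinoid neighbourhood $U'$ of the corresponding point of $\cE$, finite over a
small polydisc $B$ centred at $k$. Each irreducible component of $U'$ surjects onto $B$, so the
points of $C$-spread weight are Zariski dense in $U'$. For large $C$ they come from refined
forms. At these points the numbers $\val(\phi_{v,i})=k_{v,i}+\val(a_{v,i})$ are far apart as $i$
varies, since $\val(a_{v,i})$ is bounded on $U'$. So \eqref{eq:PS} and Theorem \ref{thm:galois}
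apply to them. Traces of Frobenius at the places split over $F$ are Hecke eigenvalues. Hence,
after shrinking $B$, the traces of the $\rho_\pi$ interpolate to a continuous polarized
pseudocharacter $T:G_{E,S}\to\cO(U')$ (\cite[Prop.~7.1.1]{Ch1}). At our point $T$ specializes to
$\tr\rho_x$, by Chebotarev's theorem.

Let $\cO(U)\subset\cO(U')$ be the $\cO(B)$-subalgebra generated by the values of $T$ and the
$a_{v,i}^{\pm1}$, and let $z$ be the image of our point. This algebra is reduced, and finite and
torsion-free over $\cO(B)$. So $U$ is equidimensional of dimension $nd$, and $U'\to U$ is
surjective. A tangent vector to $U$ is determined by its effect on $T$, $\kappa$ and $a$.

These properties persist if we shrink $B$ and replace $U$ by the connected component of $z$, and
the affinoids so obtained form a basis of neighbourhoods of $z$. We may thus assume that the
$\val(a_{v,i})$ are constant on $U$. If $\rho_x$ is absolutely irreducible, we may also assume
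that $T$ is the trace of a representation over $\cO(U)$ with absolutely irreducible fibres,
because $\cO_{U,z}$ is henselian (\cite[Thm.~2.22]{Ch3}, \cite[Lem.~4.3.7]{BC1}). Finally, since
$U$ is connected, $T$ defines a morphism $U\to\cX$ (\cite[Thm.~3.17]{Ch3}). It sends a Zariski
dense set to automorphic points, so it factors through $Y$.
\end{proof}

\begin{rema}
By (1), $Y$ does not change if one keeps only the automorphic points whose gaps exceed a given
bound.
\end{rema}

\section{Automorphic points, slopes and irreducibility}\label{sec:good}

\begin{defin}\label{def:good}
A very regular refined point $(x,k,\phi)$ is \emph{good} if, for every $v\mid p$:
\begin{enumerate}
\item[(a)] the products $\prod_{i\in I}\phi_{v,i}$, for $I\subset\{1,\dots,n\}$, have distinct
valuations;
\item[(b)] an eigenbasis of $D_{\cris}(\rho_x|_{G_{F_v}})$, ordered by
$\phi_{v,1},\dots,\phi_{v,n}$, is non-critical;
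\item[(c)] $\rho_x$ is absolutely irreducible on every open subgroup of $G_{F_v}$.
\end{enumerate}
We then also say that $x$ is good.
\end{defin}

For $I\subset\{1,\dots,n\}$ we write $s_{v,I}=\sum_{i\in I}s_{v,i}$ and
$k_{v,I}=\sum_{i\in I}k_{v,i}$.

\begin{lemma}\label{lem:slopes}
Let $(x,k,\phi)$ be a very regular refined point whose weight is $C$-spread for some
$C\geq\sum_{v,i}|s_{v,i}|$. If $s_{v,I}\neq0$ for every $v$ and every non-empty proper subset $I$,
then this point is good.
\end{lemma}

\begin{proof}
Fix $v$. The product in (a) has valuation $k_{v,I}+s_{v,I}$. For $I\neq J$ we have
$|k_{v,I}-k_{v,J}|>C\geq|s_{v,I}-s_{v,J}|$, which proves (a).

The $\varphi$-stable submodules of $D_{\cris}(\rho_x|_{G_{F_v}})$ are thus the sums $D_I$ of
the eigenspaces with indices in $I$. For $\tau\mid v$, let $(k_{\tau,i})_{i\in J_\tau}$ be the
jumps of the filtration induced on the $\tau$-component of $D_I$, and put
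\[ \Delta_I=\sum_{\tau\mid v}\ \sum_{i\in J_\tau}k_{\tau,i}\ -\ k_{v,I}. \]
As $k$ is $C$-spread, either $J_\tau=I$ for all $\tau$, or $|\Delta_I|>C$. Weak admissibility says
that $\Delta_I\leq s_{v,I}$, with equality if $D_I$ comes from a subrepresentation.

For $I=\{1,\dots,r\}$ we have $0\leq\Delta_I\leq s_{v,I}\leq C$. So $J_\tau=I$ for all $\tau$,
which is (b). If $D_I$ comes from a subrepresentation, then $|\Delta_I|=|s_{v,I}|\leq C$. So
$s_{v,I}=\Delta_I=0$, and $I$ is empty or full. This argument is unaffected by finite extensions of
$L$ and of $F_v$. Indeed the Frobenius eigenvalues are replaced by powers, which remain distinct by
(a). The stable submodules are then the scalar extensions of the $D_I$, and their Newton and Hodge
numbers are unchanged. This proves (c).
\end{proof}

\begin{prop}\label{prop:good}
Every non-empty Zariski open subset $\Omega$ of $Y$ contains a good point.
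\end{prop}

\begin{proof}
By definition of $Y$, there is a refined point above $\Omega$. Let $s$ be its slopes, and take
$C\geq\sum|s_{v,i}|$. The preimage of $\Omega$ in a leaf through this point is Zariski open and
non-empty. So there is a very regular refined point $(x,k,\phi)$ with $x\in\Omega$, with slopes $s$
and with $C$-spread weight.

Reorder its eigenvalues as $(\phi_{v,2},\dots,\phi_{v,n},\phi_{v,1})$ at every $v$. With indices
taken modulo $n$, the new slopes $s'$ satisfy
\[ s'_{v,I}=s_{v,I+1}+k_{v,I+1}-k_{v,I}. \]
If $I$ is non-empty and proper, then $I+1\neq I$. So $|k_{v,I+1}-k_{v,I}|>C$ and $s'_{v,I}\neq0$. A
leaf through the reordered point now provides a very regular refined point above $\Omega$, with slopes
$s'$ and with weight as spread as we like. It is good by Lemma \ref{lem:slopes}.
\end{proof}

\section{From local to global}\label{sec:end}

\begin{theor}\label{thm:tangent}
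If $x$ is good, then $T_xY=T_x\cX$, and this space has dimension $d\,\frac{n(n+1)}2$.
\end{theor}

\begin{proof}
Let $(x,k,\phi)$ be good, and take $D$ and $\fb$ as in section \ref{sec:def}. Let $e_1,\dots,e_n$
be a basis of $D$ such that the $v$-component of $e_i$ is an eigenvector for $\phi_{v,i}$. It is
non-critical by (b). By (c), Theorem \ref{thm:galois} and Proposition \ref{prop:inj}, the map
$\nu:T_x\cX\to\fb$ is injective. Put $M=\nu(T_xY)$.

Let $\sigma\in\mathfrak S_n$, and let $(U,z)$ be a leaf through $(x,k,(\phi_{v,\sigma(i)})_{v,i})$.
Then $\dim T_zU\geq nd$. By (a) and Proposition \ref{prop:leaf}, we can apply Proposition
\ref{prop:local} at each $v\mid p$, with the basis $e_{\sigma(1)},\dots,e_{\sigma(n)}$. Its second part
shows that a vector of $T_zU$ killed by $\mathrm{pr}$ is also killed by $\kappa$ and $a$. So
$T_zU\to T_xY$ is injective. Its first part shows that $\nu$ sends the image into $\ft_\sigma$. Hence
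$\dim(M\cap\ft_\sigma)\geq nd$.

Lemma \ref{lem:flags} now gives $M=\fb$, so both injections
$T_xY\hookrightarrow T_x\cX\hookrightarrow\fb$ are bijective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fern}]
A Hecke eigensystem in the interior coherent cohomology of level $K^pG(\ZZ_p)$, in any degree, is
congruent to the eigensystem of a holomorphic cusp form of the same level and of regular weight
(\cite[Thm.~D]{Bx}, \cite[Thm.~I.3.1]{GK}; see also \cite{PS}). So $Y$ is non-empty by Hypothesis
\ref{hyp}(3).

Let $Y_0$ be an irreducible component of $Y$ (see \cite{Co}), and put $m=d\,\frac{n(n+1)}2$. As $Y$ is
reduced, its regular points lying on $Y_0$ form a non-empty Zariski open subset of $Y$. By Proposition
\ref{prop:good}, this subset contains a good point $x$. Theorem \ref{thm:tangent} gives
\[ \dim Y_0=\dim T_xY=m=\dim T_x\cX\geq\dim_x\cX. \]
An irreducible component of $\cX$ containing $Y_0$ passes through $x$, so it has dimension at most $m$.
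It is therefore equal to $Y_0$.
\end{proof}

\end{document}
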